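# Free independence in tight-binding billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work indicates that free fermions on a clean square lattice with curved hard walls have the eigenstate entanglement of random quadratic Hamiltonians. Here we prove a stronger, dynamical property. For billiards bounded by algebraic curves and by segments parallel to the mirror lines of the lattice, one curved wall makes macroscopic one-body observables freely independent, at each energy, once they are separated by many crossing times. Out-of-time-order correlators of all orders then take their random-matrix values. Consequently, the entanglement entropy density after a quench from a half-filled domain wall or a density wave converges exactly to the Page curve of fermionic Gaussian states. The same curve describes all but an exponentially small fraction of many-body eigenstates, and we give its extension to finite temperature. The mechanism is diffraction by the staircase boundary, so the results hold even for the disc.

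## I. Introduction

Random matrix theory gives sharp predictions for isolated quantum systems, but it is rarely known whether a given Hamiltonian obeys them. For quadratic fermionic Hamiltonians, the main predictions are the Gaussian Page curve for the entanglement entropy [1–3] and the single-particle eigenstate thermalization hypothesis (ETH) [4]. Free probability supplies a stronger notion of chaos: observables at widely separated times should become freely independent [5]. This has been proved when the Hamiltonian is a Wigner matrix [6], and studied numerically in deterministic quantum maps [7].

Ulčakar and Vidmar [8] proposed a class of quadratic models without disorder, the tight-binding billiards. For two Sinai-type shapes, B1 and B2, they found numerically that the average eigenstate entanglement approaches the Page curve and that single-particle ETH holds. They asked what happens in less ergodic shapes and after a quench. Yu, Gong and Cirac [9] showed that a density-wave quench in a clean chain comes close to the Page curve but misses it at fourth order in the subsystem fraction. They left open whether a time-independent free Hamiltonian can produce the curve exactly.

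Here we prove three statements for a class of billiards containing B1, B2, the stadium and the disc:

(a) Macroscopic observables become freely independent on the ballistic time scale (Theorem 1).

(b) Quenches produce the exact Page curve (Theorem 2). This answers the question of Ref. [9] when the thermodynamic limit precedes the long-time limit.

(c) Macroscopic observables obey weak single-particle ETH, and typical many-body eigenstates obey the Page curve, in every eigenbasis (Theorem 3). This proves and extends the volume law conjectured in Ref. [8].

Statement (a) has no analogue in continuum billiards, where Egorov's theorem makes observables commute at any fixed multiple of the crossing time. On a lattice, a ray splits into Bragg orders at the wall, as observed by Mason, Borunda and Heller [10]. Jakobson, Safarov and Strohmaier [11] described ray splitting at interfaces by a probabilistic dynamics and derived quantum ergodicity from an ergodicity assumption on it. We show that the split rays here form trees and that their random dynamics relaxes. Free independence follows from these two facts.

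Section II introduces the model and its rays. Sections III, IV and V prove statements (a), (b) and (c), and Sec. VI concludes. The appendices contain the technical derivations.

## II. General considerations

### A. Models and observables

Let $\Omega\subset\mathbb R^2$ be bounded, open and connected. Its boundary consists of finitely many disjoint Jordan curves, each made of finitely many regular analytic arcs of algebraic curves. Each arc is either a *curved wall* or a *mirror wall*, that is, a segment parallel to a lattice axis or diagonal. We subdivide the curved walls so that the curvature does not vanish in their interiors, and call all endpoints of arcs corners. **Unless stated otherwise, at least one wall is curved.**

The sites are the $V$ points of $\vartheta+\mathbb Z^2$ in $L\Omega$, or in its closure, for a fixed offset $\vartheta$. The Hamiltonian is

$$\hat H=-\sum_{\langle m,m'\rangle}(\hat c_m^\dagger\hat c_{m'}+\hat c_{m'}^\dagger\hat c_m).$$

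We write $H$ for its one-body matrix and $H_0$ for the same hopping without walls. The dispersion is $p(k)=-2\cos k_1-2\cos k_2$. Time is measured in units of $L$:

$$U_t=e^{-iLtH},\qquad X(t)=U_tXU_t^*,\qquad \operatorname{tr}=V^{-1}\operatorname{Tr},\qquad \|X\|_r=(\operatorname{tr}|X|^r)^{1/r}.$$

Phase space is $Z=\Omega\times\mathbb T^2$, with normalized Lebesgue measure $\mu$. A finite sum $a(x,k)=\sum_ra_r(x)e^{ik\cdot r}$ with smooth coefficients defines the operator $\operatorname{Op}(a)\psi(m)=\sum_ra_r(m/L)\psi(m+r)$.

A norm-bounded family $A=(A_L)$ is *macroscopic with symbol* $a\in L^\infty(Z)$ if, for every $\epsilon>0$, some finite sum $a'$ satisfies $\|a-a'\|_2<\epsilon$ and $\limsup_L\|A-\operatorname{Op}(a')\|_2<\epsilon$. Examples are piecewise continuous functions of $H$, and the projector $P$ on the sites in $LD$ for a Jordan measurable $D\subset\Omega$. Changing $o(V)$ sites of $P$ is allowed, so all bipartitions of Ref. [8] are included. We put $f=|D|/|\Omega|$.

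Let $\varrho(E)dE$ be the distribution of $p$. Let $\bar a(E)$ be the microcanonical average of $a$, and put $\Pi a=\bar a(p)$. We call $a$ *centered* if $\Pi a=0$.

### B. Diffracted rays

For $0<|E|<4$, the Fermi curve $p=E$ is a strictly convex oval, since its curvature is proportional to $(\cos k_1+\cos k_2)(1-\cos k_1\cos k_2)$. We lift it to the set $\mathcal B\subset\mathbb R^2$ formed by $\{|k_1|+|k_2|<\pi\}$ and its translate by $(\pi,\pi)$.

A ray moves with velocity $v=\nabla p$ and is reflected specularly by mirror walls. A *chord* is a ray that runs from one curved wall to the next, avoids corners, and is transversal at both ends.

Let $\gamma(s)$ parametrize the curved walls by arclength, with inward normal $n(s)$. A momentum is incoming if $v\cdot n<0$ and outgoing if $v\cdot n>0$. At fixed $E$, each half of the oval is parametrized by $\xi=k\cdot\gamma'(s)$, which ranges over an interval $I(s)$. Two momenta are *Bragg partners* if

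$$p(k')=p(k),\qquad k'-k\in\mathbb R\,n(s)+2\pi\mathbb Z^2 .$$

Equivalently, they have equal energies and $\xi'=\xi+2\pi G\cdot\gamma'(s)$ for some $G\in\mathbb Z^2$.

Let $H_n$ be the compression of $p(-i\nabla)$ on $L^2(\mathbb R^2)$ to the half-plane $x\cdot n>0$. It is the direct integral of the lattice half-planes over all offsets. Let $\mathsf S_n=W_+^*W_-$ be its scattering operator.

**Lemma 1** (Appendix A). *If $n$ has irrational slope, $\mathsf S_n$ is unitary from incoming to outgoing momenta, and it conserves energy and tangential momentum. On almost every fiber it is a unitary matrix between Bragg partners with no zero entry.*

We call the squared moduli of these entries $\mathcal P(\xi\to\xi')$.

Next, form a graph whose edges are the chords, directed by time. Its vertices are the classes of Bragg partners at the points of the curved walls.

**Lemma 2** (Appendix B). *(i) Almost every point of $Z$ lies on a chord, and any two curved walls are connected through a sequence of walls joined by chords. (ii) After removing a null set of components, the graph is a forest.*

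The *random billiard* follows a chord and then chooses the next one with probabilities $\mathcal P$. These are doubly stochastic, so they preserve the finite flux measure $ds\,d\xi\,dE$. By Poincaré recurrence, the chord durations almost surely have an infinite sum. The process is therefore defined for all times and preserves $\mu$. Let $K_t$ be its semigroup acting on densities.

**Lemma 3** (Appendix C). *For $a\in L^\infty(Z)$, $\|K_ta-\Pi a\|_2\to0$ as $t\to\infty$.*

## III. Free independence of observables

**Theorem 1.** *Let $A_1,\dots,A_q$ be macroscopic with centered symbols. Then*

$$\lim_{T\to\infty}\ \sup_{|t_{j+1}-t_j|\ge T}\ \limsup_{L\to\infty}\big|\operatorname{tr}[A_1(t_1)A_2(t_2)\cdots A_q(t_q)]\big|=0. \tag{1}$$

Only consecutive times must be separated, so Eq. (1) includes all out-of-time-order correlators. It is the defining relation of asymptotic freeness with amalgamation over functions of the energy.

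### A. The thermodynamic limit

Fix a sequence $L\to\infty$ and a free ultrafilter on it. Bounded families of matrices, modulo those with $\|X\|_2\to0$, form a von Neumann algebra $\mathcal M$ with trace $\operatorname{tr}$. A bound in $\mathcal M$ that is independent of these choices is a bound on $\limsup_L$.

The map $\operatorname{Op}$ is multiplicative up to terms of norm $O(1/L)$ or rank $O(L)$. It therefore extends to a trace-preserving embedding of $\mathcal A=L^\infty(Z)$ in $\mathcal M$. Each macroscopic family is identified with its symbol.

We use the language of measured relations [12]. Left and right multiplication by $\mathcal A$ define a projection-valued measure $\mathsf E$ on $Z\times Z$, acting on $L^2(\mathcal M)$ by

$$\mathsf E(B'\times B)X=1_{B'}X1_B .$$

We say that $X$ is *carried by* $R$ if $\mathsf E(R)X=X$. Sets lying over a null set of either factor are negligible. For the diagonal $\Delta$, the projection $Q=\mathsf E(\Delta)$ is the conditional expectation onto the commutant $\mathcal A'$ of $\mathcal A$ in $\mathcal M$. It preserves the trace and contracts every $\|\cdot\|_r$.

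*Product rule.* If $X,Y\in\mathcal M$ are carried by Borel relations $R,R'$ with countable sections, then $XY$ is carried by $R\circ R'$.

Indeed, such a relation is a countable disjoint union of graphs of Borel injections $g$. The projection on one graph is the limit of $\sum_i1_{gB_i}X1_{B_i}$ over refining partitions, so it contracts the operator norm. An operator carried by this graph satisfies $X1_B=1_{gB}X$, which proves the rule for single graphs. The general case follows by taking $L^2$ limits in one factor at a time.

Almost every point of $Z$ is an interior point of an edge of the forest. Along a walk in the forest, let a *clock* record the signed time. We define the following sets of pairs $(z',z)$ joined by a walk from $z$ to $z'$:

- $R_t$, for $t>0$: the clock runs from $0$ to $t$ without leaving $[0,t]$. We put $R_{-t}=R_t^{-1}$.
- $R^\pm$: the clock starts and ends at $0$ and stays in $\pm[0,\infty)$.

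In a tree, the geodesic between the ends of a walk is contained in that walk, so it obeys the same constraint. In particular $R^+\cap R^-=\Delta$.

### B. Correspondence with the random billiard

Let $Ja(x,k)=a(x,-k)$.

**Lemma 4.** *For $t>0$, $U_t$ is carried by $R_t$. For $a\in\mathcal A$,*

$$Q[a(t)]=K_ta,\qquad Q[a(-t)]=JK_tJa .$$

*Proof.* Appendix D proves two estimates as $\delta\to0$:

$$\|U_\delta-X\|_1=o(\delta)\quad\text{for some }X\in\mathcal M\text{ carried by }R_\delta, \tag{2}$$

$$\|Q[a(\delta)]-K_\delta a\|_1\le o(\delta)\,\|a\|_\infty\quad\text{uniformly in }a\in\mathcal A. \tag{3}$$

Put $Y=X\min(1,|X|^{-1})$. This contraction is a norm limit of combinations of $X(X^*X)^j$. Since $R_\delta R_\delta^{-1}R_\delta\subset R_\delta$, it is carried by $R_\delta$. Moreover,

$$\|X-Y\|_1=\operatorname{tr}(|X|-1)_+\le\|X-U_\delta\|_1 .$$

For $\delta=t/j$, the contraction $Y^j$ is carried by $R_t$, and $\|U_t-Y^j\|_1\le j\,o(t/j)\to0$. The convergence also holds in $L^2$, which proves the first claim.

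It follows that $C(\pm t)$ is carried by $R^\mp$ for $C\in\mathcal A'$. Define $\mathcal K_tC=Q[C(t)]$. Since $R^+\cap R^-=\Delta$, we have, for $C'\in\mathcal A'$ and $t,r>0$,

$$\operatorname{tr}[C'C(t+r)]=\operatorname{tr}[C'(-t)C(r)]=\operatorname{tr}[C'(-t)\mathcal K_rC]=\operatorname{tr}[C'\mathcal K_t\mathcal K_rC].$$

Thus $\mathcal K_t$ is a semigroup of $L^1$ contractions. Since $K_\delta$ contracts $L^\infty$, Eq. (3) and telescoping give

$$\|\mathcal K_ta-K_ta\|_1\le j\,o(t/j)\|a\|_\infty\to0 .$$

Complex conjugation in the site basis gives the formula for $-t$. ∎

### C. Proof of Theorem 1

Assume $\|a_j\|_\infty\le1$, and shift all times so that $t_j\ge T$. The product in Eq. (1) becomes

$$U_{r_0}a_1U_{r_1}a_2\cdots a_qU_{r_q},\qquad |r_j|\ge T .$$

Whenever $r_{j-1}$ and $r_j$ have opposite signs, borrow a time $T/3$ from both neighbors to form $a_j(\pm T/3)$, with the sign of $r_{j-1}$. Replace this factor by

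$$a_j(\pm T/3)-Q[a_j(\pm T/3)],$$

which is carried by $R^\mp\setminus\Delta$.

By the product rule, the modified product is carried by pairs joined by a concatenation of nontrivial geodesics. Each junction is an interior point of an edge. By the clock constraints, one of the two geodesics meeting there lies on its past side and the other on its future side. The concatenation therefore never backtracks, and in a forest it cannot close. Hence the modified product has no diagonal part, and its trace is zero.

By Lemma 4, the replacements change the trace by at most

$$2^q\sum_j\big(\|K_{T/3}a_j\|_2+\|K_{T/3}Ja_j\|_2\big).$$

This tends to zero by Lemma 3. ∎

## IV. Entanglement entropies after a quench

A Slater determinant with one-body projector $C$ has entanglement entropy $S=\operatorname{Tr}h(PCP)$ [13]. For the von Neumann entropy, $h(x)=-x\ln x-(1-x)\ln(1-x)$. For the Rényi entropy of order $\lambda>0$, $h(x)=\ln[x^\lambda+(1-x)^\lambda]/(1-\lambda)$.

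For freely independent projections with traces $f$ and $\nu$, the spectral law of $PCP$ is known [14]. Its atoms at $0$ and $1$ carry no entropy, and

$$\sigma_h(f,\nu):=\operatorname{tr}h(PCP)=\int_{x_-}^{x_+}h(x)\frac{\sqrt{(x_+-x)(x-x_-)}}{2\pi x(1-x)}\,dx,$$

where $x_\pm=\big(\sqrt{f(1-\nu)}\pm\sqrt{\nu(1-f)}\big)^2$. At $\nu=1/2$ and $f\le1/2$, the von Neumann case is the Page curve [1–3],

$$\sigma_h(f,\tfrac12)=f(\ln2-1)-(1-f)\ln(1-f). \tag{4}$$

The case $\lambda=2$ was evaluated in closed form in Ref. [8].

**Theorem 2.** *Let $S(t)$ be the entropy at physical time $Lt$. Suppose that the initial projector $C$ is one of the following:*

*(i) a macroscopic projector with symbol $c$, in which case put $\nu(E)=\bar c(E)$;*

*(ii) the projector on one checkerboard sublattice, in which case put $\nu(E)=1/2$.*

*Then*

$$\lim_{t\to\infty}\limsup_{L\to\infty}\left|\frac{S(t)}V-\int\sigma_h(f,\nu(E))\,\varrho(E)\,dE\right|=0. \tag{5}$$

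*If instead all walls are mirror walls, then in case (i) $S(t)=o(V)$ for every $t$.*

A domain wall filling half of the area, of any shape, has $\nu=1/2$. Both it and the density wave therefore produce Eq. (4).

*Proof.* By polynomial approximation of $h$, it suffices to treat the moments $\operatorname{tr}[(PC(t))^q]$. Put $X=P-f$ and $Y=C-\nu(H)$. Then

$$X^2=f(1-f)+(1-2f)X,\qquad Y^2=\nu(1-\nu)+(1-2\nu)Y. \tag{6}$$

In case (i), functions of $H$ commute in $\mathcal M$ with $X$ and $Y(t)$. Equation (6) and cyclicity reduce each moment to a term $\int m_q(f,\nu(E))\varrho(E)dE$, plus finitely many terms

$$\operatorname{tr}[g(H)X],\qquad \operatorname{tr}[g(H)Y],\qquad \operatorname{tr}[g(H)(XY(t))^j]\quad(j\ge1), \tag{7}$$

with $g$ a polynomial in $\nu$. For two free projections the same reduction applies and the corresponding terms vanish. Thus $m_q$ is the free moment. The symbols $g(H)X$, $X$ and $Y$ are centered, so the terms (7) vanish as $t\to\infty$ by Theorem 1.

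In case (ii), the coefficients $g$ are constants, and $2Y=\Gamma$ is the sublattice sign. We have $\Gamma H\Gamma=-H$ and $\Gamma X\Gamma=X$. For even $j$,

$$\operatorname{tr}[(X\Gamma(t))^j]=\operatorname{tr}[(X(-t)X(t))^{j/2}],$$

which tends to zero by Theorem 1. The element $\operatorname{sgn}H\in\mathcal A$ is unitary, commutes with $X$, and anticommutes with $\Gamma(t)$. Hence the terms with odd $j$ vanish, and so does $\operatorname{tr}\Gamma$.

Without curved walls, Eq. (D1) below gives $C(t)\in\mathcal A$. Then $PC(t)P$ is a projection in $\mathcal M$, and $\operatorname{tr}h(PC(t)P)=0$. ∎

## V. Eigenstate thermalization and eigenstate entanglement

Let $\{|\alpha\rangle\}$ be any orthonormal eigenbasis of $H$, with energies $E_\alpha$. The choice inside degenerate eigenspaces, including the zero modes, is arbitrary.

**Theorem 3.** *(i) If $A$ is macroscopic and $\bar a$ is continuous outside a finite set, then*

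$$\frac1V\sum_{\alpha,\beta}\big|A_{\alpha\beta}-\bar a(E_\alpha)\delta_{\alpha\beta}\big|^4\to0 .$$

*(ii) Occupy each $|\alpha\rangle$ independently with probability $\nu(E_\alpha)$, where $\nu:[-4,4]\to[0,1]$ is continuous. The entropy of the resulting many-body eigenstate satisfies*

$$\frac{\mathbb E\,S}{V}\to\int\sigma_h(f,\nu(E))\,\varrho(E)\,dE,\qquad \mathbb P\big(|S-\mathbb E\,S|>\epsilon V\big)\le2e^{-\epsilon^2V}.$$

The choice $\nu=1/2$ is the average over all $2^V$ eigenstates studied in Ref. [8]. A Fermi–Dirac function gives the finite-temperature curve.

*Proof of (i).* Subtracting $\bar a(H)$, we may assume that $A$ is centered. Put $B=A^*A(t)$ with $t>0$. Its diagonal elements are

$$y_\alpha(t)=\sum_\beta|A_{\beta\alpha}|^2e^{-iLt(E_\beta-E_\alpha)} .$$

They are unchanged by time evolution, so for every $N$,

$$\frac1V\sum_\alpha|y_\alpha(t)|^2\le\Big\|\frac1N\sum_{j=1}^NB(jt)\Big\|_2^2 .$$

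Up to conjugation, the cross terms on the right are $\operatorname{tr}[A^*(t)A\,A^*(r)A(r+t)]$ with $r\ge t$. By Theorem 1 they are asymptotically bounded by a nonincreasing function $\epsilon(t)$ that tends to zero. Letting $N\to\infty$ gives $\limsup_LV^{-1}\sum_\alpha|y_\alpha(t)|^2\le\epsilon(t)$.

Positivity of the Fejér kernel gives

$$\sum_\beta|A_{\beta\alpha}|^4\le\frac1{N^2}\sum_{i,j=1}^N|y_\alpha((i-j)T)|^2 .$$

Average over $\alpha$, and let $L$, $N$ and $T$ tend to infinity in this order. ∎

Part (ii) is derived from part (i) in Appendix E.

## VI. Conclusions

We showed that one curved wall makes a clean lattice billiard generate free independence on the ballistic time scale. The Page curve follows, both after a quench and in typical eigenstates. Chaos of the continuum billiard of the same shape is not needed.

The results concern macroscopic observables and the volume-law term, and they come without a rate. They do not address the level statistics, the single-site matrix elements or the $V^{1/2}$ correction examined in Ref. [8]. The opposite order of limits in Eq. (5), which is the one used in Ref. [9], also remains open. So does the case of straight walls with arbitrary slope.

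## Appendix A: Scattering off a staircase

The computation follows Rosenblum's diagonalization of Toeplitz operators by factorization [15].

Fix the tangential momentum $\xi$ and put $w(\eta)=p(\xi n^\perp+\eta n)$, so that $w'=v\cdot n$. In Fourier variables, $H_n$ acts on this fiber as $\mathcal T=\Theta w\Theta$. Here $\Theta$ projects on the Hardy space of the lower half-plane. The wave operators

$$W_\pm=\lim_{r\to\pm\infty}e^{ir\mathcal T}\Theta e^{-irw}$$

exist by Cook's method. They are isometric on $\{\pm w'>0\}$ and vanish on its complement.

**Factorization.** For $\operatorname{Im}z\ne0$ and $\operatorname{Im}\zeta>0$, define

$$\chi_z(\zeta)=\exp\Big[\frac1{2\pi i}\int\log(w(y)-z)\Big(\frac1{y-\zeta}-\frac y{1+y^2}\Big)dy\Big].$$

The Fourier series of $\log(p-z)$ converges absolutely, so $\chi_z^{\pm1}$ are bounded. On the real axis, $w-z=\chi_z\overline{\chi_{\bar z}}$.

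The vectors $e_u(\eta)=1/(\eta-u)$, with $\operatorname{Im}u>0$, span a dense subspace of the Hardy space. They satisfy $\Theta(\chi_ze_u)=\chi_z(u)e_u$. Hence

$$(\mathcal T-z)^{-1}e_u=\frac{\chi_z\,e_u}{\chi_z(u)(w-z)} .$$

For almost every $E\in(-4,4)$, the roots of $w=E$ are simple and $\log|w-E|$ is integrable against $dy/(1+y^2)$. Near a real root, $w-E\mp i\epsilon$ has one simple zero. This zero belongs to $\chi_{E\pm i\epsilon}$ exactly when it lies in the lower half-plane, that is, when $\pm w'<0$.

Dividing it out shows that $\chi_{E\pm i\epsilon}\to\chi^\pm$ locally uniformly up to the real axis. The limits continue analytically across the axis. The zeros of $\chi^+$ are the incoming roots, those of $\chi^-$ are the outgoing roots, and all are simple. On the axis, $w-E=\chi^+\overline{\chi^-}$.

The Abel mean of $e^{irw}e^{-ir\mathcal T}e_u$ at the point $\eta$ is $\mp i\epsilon[(\mathcal T-z)^{-1}e_u](\eta)$, with $z=w(\eta)\pm i\epsilon$. Its weak limit is $W_\pm^*e_u$, and it also converges pointwise almost everywhere. Thus, with $E=w(\eta)$,

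$$(W_\pm^*e_u)(\eta)=\frac{\chi^\pm(\eta)}{\chi^\pm(u)(\eta-u)}. \tag{A1}$$

**Unitarity.** Put $M=\chi^-/\chi^+$ and $N=-1/M$. Then

$$M(\zeta)=\exp\int_{w<E}\Big(\frac1{y-\zeta}-\frac y{1+y^2}\Big)dy ,$$

so $M$ and $N$ are meromorphic Herglotz functions. The poles of $M$ are the incoming roots, and those of $N$ are the outgoing roots.

By Weyl equidistribution, $\arg M(iy)$ tends, as $y\to\infty$, to $\pi$ times the fraction of $\mathbb T^2$ on which $p<E$. For $E\neq0$ this is not $\pi/2$. Therefore neither function has a linear term in its Herglotz representation, and

$$\frac{M(u)-\overline{M(u')}}{u-\bar u'}=\sum_{\eta\ \rm in}\frac{1}{N'(\eta)(\eta-u)(\eta-\bar u')} .$$

The same identity holds with $M\leftrightarrow N$ and the outgoing roots.

The fiber at energy $E$ has weights $1/|w'(\eta)|$. From $|\chi^+|^2=(w-E)/M$ and $|\chi^-|^2=(w-E)M$, we get

$$|\chi^+|^2=|w'|/M'\ \text{ at outgoing roots},\qquad |\chi^-|^2=|w'|/N'\ \text{ at incoming roots}.$$

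Substituting in Eq. (A1), the fiber inner product of $W_\pm^*e_{u'}$ and $W_\pm^*e_u$ is the same for both signs, namely

$$\frac1{u-\bar u'}\left[\frac1{\chi^+(u)\overline{\chi^-(u')}}-\frac1{\chi^-(u)\overline{\chi^+(u')}}\right].$$

If $u$ tends to an incoming root $\eta_0$, then $(\eta_0-u)W_-^*e_u$ tends in norm to the vector $\delta_{\eta_0}$. The same holds for $W_+^*$ and outgoing roots. Both families therefore span their fibers, and $W_-^*e_u\mapsto W_+^*e_u$ defines a unitary $\tilde{\mathsf S}$ on each fiber. Hence $W_+^*=\tilde{\mathsf S}W_-^*$, and $\mathsf S_n=\tilde{\mathsf S}$.

The limit $u\to\eta_0$ in Eq. (A1) also gives the matrix elements. Using $|(\chi^+)'(\eta_0)|^2=|w'(\eta_0)|N'(\eta_0)$, we find

$$\mathcal P(\eta_0\to\eta)=\frac1{N'(\eta_0)\,M'(\eta)\,(\eta-\eta_0)^2}>0 .$$

This proves Lemma 1. ∎

## Appendix B: Geometry of the rays

**Proof of Lemma 2(i).** Cut a large axis-parallel square along the mirror walls, and keep the component containing $\Omega$. This is a rational polygon with slits, and it contains points outside $\overline\Omega$. In a rational polygon, for all but countably many directions, every half-trajectory avoiding the vertices is dense [16]. In these directions, every ray in $\Omega$ reaches a curved wall or a corner.

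Call corners and tangencies singular. In a fixed direction only countably many rays meet a singular point, so almost every point of $Z$ lies on a chord.

After unfolding the mirror reflections, a ray with two singular ends is a common support line of two members of a countable family of points and curved arcs. In its direction the two support functions agree, but their derivatives differ, because the contact points differ. Such directions are isolated for each pair, hence countable.

Choose a direction outside both exceptional sets. From every $x\in\Omega$, either the forward or the backward ray then reaches a curved wall nonsingularly. Group the curved walls into classes connected by chords. The class reached from $x$ is well defined and locally constant in $x$, so it is constant on $\Omega$. Every curved wall is reached from some point near it, so there is only one class.

**Proof of Lemma 2(ii).** Components of the graph are generated by countably many analytic maps preserving the flux measure. We may therefore discard all components that meet any given null set of chords.

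We use Ax's theorem [17]: if analytic germs $y_1,\dots,y_r$ of one variable, with $r\ge1$, are linearly independent over $\mathbb Q$ modulo constants, then $\mathbb C(y_1,\dots,y_r,e^{y_1},\dots,e^{y_r})$ has transcendence degree at least $r+1$ over $\mathbb C$.

A cycle has one of countably many types, specified by its walls, its Bragg orders and the directions in which its edges are traversed. For each type, the closing condition is analytic in the initial chord. If cycles had positive measure, one type would close on an open set. We could then choose an analytic one-parameter family of cycles with fixed $E\ne0$ and nonconstant momenta.

Let $\mathbb F$ be the field generated over $\mathbb C$ by all components of the lifted momenta in this family.

At each vertex, the two momenta are distinct Bragg partners. The slope of the normal there, or its inverse, thus belongs to $\mathbb F$. The wall is algebraic with nonconstant slope, so the coordinates of the collision point are algebraic over $\mathbb F$.

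Consequently each unfolded chord $d\ne0$ has components algebraic over $\mathbb F$. Its initial momentum satisfies $v(k)\parallel d$ and $p(k)=E$. With $c=\cos k_1$, these conditions give

$$d_2^2(1-c^2)=d_1^2\big[1-(E/2+c)^2\big].$$

This polynomial equation in $c$ is nontrivial, because $E\neq0$ and $d\ne0$. Hence $e^{ik_1}$ and $e^{ik_2}$ are algebraic over $\mathbb F$. The final momentum of the chord differs from $k$ by a lattice symmetry, so the same holds for it.

Take a maximal set of $r\ge1$ momentum components that are independent over $\mathbb Q$ modulo constants. They generate $\mathbb F$. Together with their exponentials $e^{ik}$, they generate a field of transcendence degree at most $r$. This contradicts Ax's theorem. ∎

## Appendix C: Relaxation of the random billiard

We prove Lemma 3 on almost every energy shell and then integrate over $E$. The compactness step adapts Burger's use of shears to exclude invariant measures on directions [18].

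**Almost invariance.** The density $K_ta$ is transported unchanged along chords. Let $u^{\rm in}(s,\xi,t)$ and $u^{\rm out}(s,\xi,t)$ be its values just before and just after a collision. Then $u^{\rm out}$ is a doubly stochastic average of $u^{\rm in}$. The balance of $\|K_ta\|_2^2$ gives

$$\int_0^\infty dt\int ds\,d\xi\sum_{\xi'}\mathcal P(\xi\to\xi')\,|u^{\rm out}(s,\xi',t)-u^{\rm in}(s,\xi,t)|^2<\infty .$$

Shift time by any sequence $t_j\to\infty$, and call the shifted functions $u_j^{\rm in}$ and $u_j=u_j^{\rm out}$. They are uniformly bounded, and $\mathcal P>0$. Hence, in $L^2_{\rm loc}$ on their domains,

$$u_j^{\rm in}-u_j\to0,\qquad u_j\circ T_G-u_j\to0, \tag{C1}$$

where $T_G(s,\xi,t)=(s,\xi+2\pi G\cdot\gamma'(s),t)$.

The endpoints $(s,s')$ are local coordinates on chords. If $\ell(s,s')$ is the duration, then

$$u_j^{\rm in}(s',\xi',t+\ell)=u_j(s,\xi,t). \tag{C2}$$

Write $\ell=|d|\,g(\varphi)$, where $d$ is the unfolded chord, $\varphi$ is its direction and $g$ is the inverse speed. Differentiation shows that $\ell_s$ depends only on $s$ and $\varphi$. It also shows that $\ell_{ss'}$ is a nonzero multiple of $g+g''$. This function is analytic with positive mean, so its zeros are isolated. In particular, $\ell_s=c(s,\xi)$ is continuous and nonconstant in $\xi$.

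**Strong convergence.** Pass to a subsequence such that $u_j$ converges weakly to some $u$, and $u_j-u$ has an H-measure [19]. This is a positive measure on the directions of covectors $\omega=\omega_sds+\omega_\xi d\xi+\omega_tdt$. Its projection on the base is the weak limit of $|u_j-u|^2$, which here has bounded density. It is unchanged by strongly vanishing terms, and volume-preserving diffeomorphisms transport it by their cotangent lifts.

By Eq. (C1), the H-measure is invariant under every $T_G$. At fixed $s$, the lift of $T_G$ translates $(\xi,\omega_s/\omega_\xi)$ by

$$2\pi\big(G\cdot\gamma'(s),\,-G\cdot\gamma''(s)\big).$$

These vectors form a lattice in $\mathbb R^2$, because the curvature is nonzero. Each compact subset of $I(s)\times\mathbb R$ therefore has infinitely many disjoint translates inside $I(s)\times\mathbb R$. The measure is finite over bounded time intervals, so it is carried by $\omega_\xi=0$. In other words, $\omega\in\operatorname{span}(ds,dt)$.

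By Eq. (C2), the same argument at the other end of the chord gives $\omega\in\operatorname{span}(ds',dt+d\ell)$. Since $\ell_s=c$, the two conditions force

$$\omega\parallel dt+c(s,\xi)\,ds .$$

The lifts of $T_G$ fix such covectors. Invariance thus requires $c(s,\xi+2\pi G\cdot\gamma')=c(s,\xi)$ for all admissible $G$, almost everywhere with respect to the measure. For almost every $s$ these shifts are dense, so $c(s,\cdot)$ would be constant. The H-measure must therefore vanish, and $u_j\to u$ strongly.

**The limit is constant.** By Eq. (C1) and density of the shifts, $u=\beta(s,t)$. Equation (C2) becomes $\beta(s',t+\ell)=\beta(s,t)$, so $\beta_s=\ell_s\beta_t$ as distributions. Differentiating in $s'$ gives $\ell_{ss'}\beta_t=0$.

From each interior point of a curved wall, all but countably many inward directions start a chord. Hence $\beta$ is constant on each curved wall. By Lemma 2(i), these constants agree.

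Transport along chords and dominated convergence now show that $K_{t_j+t}a$ tends to a constant in $L^2$ over the shell and $t\in[0,1]$. Conservation of mass identifies the constant as $\bar a(E)$. Since $\|K_ta-\bar a(E)\|_2$ is nonincreasing, Lemma 3 follows. ∎

## Appendix D: Wave packets at the walls

We prove Eqs. (2) and (3), using nonstationary phase and the standard semiclassical calculus [20].

**Mirror walls.** Let $\Phi_t$ be the ray flow with mirror reflections. If the rays starting in the support of $a$ meet no curved wall or corner during $[0,\delta]$, then

$$a(\delta)=a\circ\Phi_{-\delta}\quad\text{in }\mathcal M. \tag{D1}$$

Away from the walls this is Egorov's theorem for $H_0$. Near a mirror wall, the excluded sites begin at a row, column or diagonal. Reflection in that line commutes with $H_0$, so the evolution is the free evolution of the odd extension. By Duhamel's formula, the other walls contribute $O(L^{-\infty})$. This proves Eq. (D1) for smooth $a$ of small support, and it extends to $L^\infty$ by normality.

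**Packets.** Let $\mathcal O$ be the open set of $(s,t,k)$, with $k\in\mathbb R^2$, such that $t\,v(k)\cdot n(s)>0$ and the segment $(\gamma(s),\gamma(s)+tv(k)]$ lies in $\Omega$. Put

$$\kappa(s,t,k)=(\gamma(s)+tv(k),\ k\bmod2\pi).$$

For $\phi,\psi\in C_c^\infty(\mathcal O)$, define

$$\phi_{s,t}(m)=\frac1{2\pi}\int\phi(s,t,k)\,e^{ik\cdot(m-L\gamma(s))-iLtp(k)}dk,$$

$$F_\delta(\psi,\phi)=V\int|\psi_{s,t+\delta}\rangle\langle\phi_{s,t}|\,ds\,dt .$$

Define $\rho_\phi$ by requiring $\rho_\phi\,d\mu$ to be the image of $|\phi|^2ds\,dt\,dk$ under $\kappa$. Three facts are needed.

**(F1)** *$F_\delta(\psi,\phi)$ is bounded uniformly in $L$. It is carried by the pairs $(\kappa(s,t+\delta,k'),\kappa(s,t,k))$ in the two supports with $p(k')=p(k)$ and $k'-k\in\mathbb R\,n(s)$.*

**(F2)** *$QF_0(\phi,\phi)=\rho_\phi$. If $t<0$ and $k\in\mathcal B$ on the support of $\phi$, then $F_0(\phi,\phi)=\rho_\phi$.*

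To prove them, split the amplitudes into pieces of small support. For two pieces with nearby momenta, write $p(k')-p(k)=(k'-k)\cdot\bar v(k,k')$. Use $x=\gamma(s)+t\bar v$ as the integration variable; its Jacobian is $|\bar v\cdot n|\neq0$. The momentum kernel of $F_0$ becomes

$$L^2\int e^{-iL(k'-k)\cdot x}\,b(x,k',k)\,dx,\qquad b\in C_c^\infty .$$

This is a bounded pseudodifferential operator. Its symbol times $d\mu$ is the image of $\psi\bar\phi\,ds\,dt\,dk$. The Cauchy–Schwarz inequality then bounds every $F_\delta$.

A smooth symbol $a$ acts on a packet by multiplying its amplitude by $a\circ\kappa$, up to $O(1/L)$. If two amplitudes contain no pair as in (F1), the phase of the momentum kernel has no stationary point in $(s,t)$, and the kernel is $O(L^{-\infty})$. This proves (F1).

Pieces with disjoint momentum supports can contribute to the diagonal of $Z\times Z$ only if $k'-k\in2\pi\mathbb Z^2\setminus\{0\}$. This forces $n(s)$ to have rational slope, which is a null event. If both momenta are incoming and lie in $\mathcal B$, convexity of the oval excludes such pairs altogether. This proves (F2).

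**(F3)** *Let $\phi$ be supported in $-\delta<t<0$ and $\psi$ in $0<t<\delta$. Then*

$$\int\|U_\delta\phi_{s,t}-\psi_{s,t+\delta}\|^2ds\,dt\ \to\ \int\|\mathsf S_{n(s)}\phi(s,t,\cdot)-\psi(s,t+\delta,\cdot)\|^2ds\,dt .$$

Let $\phi^0$ and $\psi^0$ be the packets with the same amplitudes but without the time-dependent phase. Both are centered at $L\gamma(s)$. For $r$ between $0$ and $Lt$, transversality keeps $e^{-irH_0}\phi^0$ at a distance at least $c|r|$ from the wall, up to rapidly decaying tails. The same holds for $\psi^0$ and $r$ between $0$ and $L(t+\delta)$. Duhamel's formula gives, uniformly for large $L$,

$$\langle\psi_{s,t+\delta},U_\delta\phi_{s,t}\rangle=\langle e^{iTH}e^{-iTH_0}\psi^0,\ e^{-iTH}e^{iTH_0}\phi^0\rangle+O(1/T).$$

For fixed $T$, the right side depends, to any prescribed accuracy, on a bounded neighborhood of $L\gamma(s)$. Relative to this point, the lattice has offset $\theta=\vartheta-L\gamma(s)\bmod\mathbb Z^2$.

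The pair $(s,\theta)$ becomes equidistributed, since $G\cdot\gamma'$ has isolated zeros for each $G\ne0$. In the neighborhood, the domain and its tangent half-plane differ only within a distance $O(1/L)$ of the tangent line. Their sites therefore agree outside a set of $s$ of vanishing measure.

The half-plane matrix element is bounded and almost everywhere continuous in $(s,t,\theta)$. Its average over $\theta$ is the corresponding matrix element of $H_n$ in $L^2(\mathbb R^2)$. Letting $L\to\infty$ and then $T\to\infty$ gives $\langle\psi,\mathsf S_{n(s)}\phi\rangle$ under the integral. The squared norms converge by the same averaging, and $\mathsf S_n$ is isometric. This proves (F3).

**One time step.** Let $\epsilon(\delta)$ be the stationary probability that $[0,\delta]$ contains a collision with a curved wall and another collision with any wall. The flux is finite and free flights have positive duration. Dominated convergence therefore gives $\epsilon(\delta)=o(\delta)$.

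Split $Z$ into three sets according to the ray during $[0,\delta]$:

- On $Z^0$ it meets no curved wall, and Eq. (D1) applies exactly.
- On $Z^1$ its first collision is with a curved wall. This set has measure $O(\delta)$.
- The remainder has measure at most $\epsilon(\delta)$.

Consider $0\le a\le1$ supported in $Z^1$. Such functions are $L^1$ limits of functions $\rho_\phi\le1$ with $-\delta<t<0$ and $k\in\mathcal B$ on the support of $\phi$. We may thus assume $a=\rho_\phi=F_0(\phi,\phi)$, with $\|\phi\|^2=O(\delta)$.

Each scattering fiber meets the support of $\phi$ in at most one point. Hence $|\mathsf S\phi|^2$ is exactly the image of $|\phi|^2$ under $\mathcal P$. Let $\psi^*$ be $\mathsf S\phi$, shifted in time by $\delta$ and restricted to $\mathcal O$. The part removed by this restriction consists of rays with a second collision. Suppressing the time shift in the notation, we have

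$$\|\mathsf S\phi-\psi^*\|^2\le\epsilon(\delta),\qquad \|K_\delta a-\rho_{\psi^*}\|_1\le\epsilon(\delta).$$

Approximate $\psi^*$ in $L^2$ by $\psi\in C_c^\infty(\mathcal O)$. Fact (F3) and the Cauchy–Schwarz inequality give

$$\|U_\delta a-F_\delta(\psi,\phi)\|_1\le\|\phi\|\,\|\mathsf S\phi-\psi\|,$$

$$\|a(\delta)-F_0(\psi,\psi)\|_1\le(\|\phi\|+\|\psi\|)\,\|\mathsf S\phi-\psi\| .$$

Both bounds are $O(\sqrt{\delta\,\epsilon(\delta)})=o(\delta)$, uniformly in $a$. By (F1), $F_\delta(\psi,\phi)$ is carried by $R_\delta$, so taking $a\to1_{Z^1}$ proves Eq. (2). By (F2), the second bound proves Eq. (3). ∎

## Appendix E: Random occupations

We prove Theorem 3(ii) by a moment expansion. Related freeness results for random coordinate projections appear in Ref. [21].

Put $X=P-f$ and $Y=C-\nu(H)$. In the eigenbasis, $Y$ is diagonal with independent centered entries. The reduction to the terms (7) holds up to $o(1)$, uniformly in the occupations. The first two terms there have vanishing mean in the limit. It remains to show that

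$$\mathbb E\operatorname{tr}[g(H)(XY)^q]\to0\qquad(q\ge1).$$

Fix $\epsilon>0$. By Theorem 3(i), only $o(V)$ rows and columns of $X$ contain an entry of modulus above $\epsilon$. Setting them to zero changes the trace by $o(1)$ and preserves $\|X\|\le1$.

Expand the expectation in cumulants of the entries of $Y$. Each term corresponds to a partition of the $q$ cyclic positions without singletons. Indices within a block are equal, and each block carries a bounded weight.

Regard the blocks as vertices and the factors $X$ as edges. There are at least twice as many edges as vertices. Choose a minimal nonempty vertex set $W$ spanning at least $2|W|-1$ edges, counting loops.

Fix the indices in $W$. In the other blocks, impose equality of indices by inserting independent random signs, using $\delta_{\alpha\beta}=\mathbb E\,\varsigma_\alpha\varsigma_\beta$. The sum over those indices becomes an average of products of entries of bounded matrices. The term is therefore at most a constant times

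$$\frac1V\sum_{\alpha\in\{1,\dots,V\}^W}\ \prod_{e\subset W}|X_e| .$$

Keep $2|W|-1$ of these edges and bound one of them by $\epsilon$. By minimality, each nonempty subset $W'\subset W$ spans at most $2|W'|-2$ of the remaining edges. Nash-Williams' theorem [22] states that this is the condition for the edges to split into two forests. Counting edges shows that both forests are spanning trees of $W$.

Each row of $X$ has norm at most one, so the sum of $\prod|X_e|^2$ over a spanning tree is at most $V$. The Cauchy–Schwarz inequality then bounds the displayed expression by $\epsilon$. This proves convergence of the mean.

Finally, changing one occupation changes $PCP$ by rank one. By eigenvalue interlacing, $S$ changes by at most the total variation of $h$, which is $2\ln2$. McDiarmid's bounded-difference inequality [23] gives

$$\mathbb P\big(|S-\mathbb E\,S|>\epsilon V\big)\le2e^{-\epsilon^2V/(2\ln^22)}\le2e^{-\epsilon^2V}. \qquad ∎$$

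## References

[1] C. Liu, X. Chen and L. Balents, Phys. Rev. B **97**, 245126 (2018).

[2] P. Łydżba, M. Rigol and L. Vidmar, Phys. Rev. Lett. **125**, 180604 (2020).

[3] E. Bianchi, L. Hackl and M. Kieburg, Phys. Rev. B **103**, L241118 (2021).

[4] P. Łydżba, Y. Zhang, M. Rigol and L. Vidmar, Phys. Rev. B **104**, 214203 (2021).

[5] M. Fava, J. Kurchan and S. Pappalardi, arXiv:2308.06200.

[6] G. Cipolloni, L. Erdős and D. Schröder, arXiv:2102.09975.

[7] N. Gómez Brucks, I. García-Mata and D. A. Wisniacki, arXiv:2610.34615.

[8] I. Ulčakar and L. Vidmar, *Tight-binding billiards*, arXiv:2206.07078.

[9] X.-H. Yu, Z. Gong and J. I. Cirac, arXiv:2209.08871.

[10] D. J. Mason, M. F. Borunda and E. J. Heller, arXiv:1206.1013.

[11] D. Jakobson, Y. Safarov and A. Strohmaier, with an appendix by Y. Colin de Verdière, arXiv:1301.6783.

[12] J. Feldman and C. C. Moore, Trans. Amer. Math. Soc. **234**, 289 and 325 (1977). For trees and free products of relations, see D. Gaboriau, Invent. Math. **139**, 41 (2000).

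[13] I. Peschel, J. Phys. A **36**, L205 (2003).

[14] D. Voiculescu, K. Dykema and A. Nica, *Free Random Variables* (AMS, 1992); B. Collins, arXiv:math/0406560.

[15] M. Rosenblum, Amer. J. Math. **87**, 709 (1965).

[16] A. N. Zemlyakov and A. B. Katok, Math. Notes **18**, 760 (1975).

[17] J. Ax, Ann. of Math. **93**, 252 (1971).

[18] M. Burger, J. Reine Angew. Math. **413**, 36 (1991).

[19] L. Tartar, Proc. Roy. Soc. Edinburgh A **115**, 193 (1990); P. Gérard, Comm. Partial Differential Equations **16**, 1761 (1991).

[20] M. Zworski, *Semiclassical Analysis* (AMS, 2012).

[21] G. W. Anderson and B. Farrell, arXiv:1302.5688; D. Kunisky, arXiv:2301.09543.

[22] C. St. J. A. Nash-Williams, J. London Math. Soc. **39**, 12 (1964).

[23] C. McDiarmid, in *Surveys in Combinatorics 1989* (Cambridge University Press), p. 148.
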